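\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\End}{\op{End}}
\newcommand{\Irr}{\op{Irr}}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\TY}{\op{TY}}
\newcommand{\ad}{\mathrm{ad}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[]{Recognizing Tambara-Yamagami categories from one sum of indicators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a Tambara-Yamagami category is determined, among all pseudo-unitary fusion categories, by its dimension and the sums of the Frobenius-Schur indicators of its simple objects. Basak and Johnson had shown that two sequences of indicator sums tell Tambara-Yamagami categories apart from one another. The dimension is not needed if the order of the underlying group is not a square, or if the comparison is with another Tambara-Yamagami category. An example shows that it is needed in general.
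\par
We also show that the state-sum invariants of the circle bundles over the torus distinguish any two Tambara-Yamagami categories. This proves a conjecture of Turaev and Vainerman.
\end{abstract}
\maketitle

\section{Introduction}
The higher Frobenius-Schur indicators $\nu_k(V)$ of Ng and Schauenburg \cite{NS1} are computable invariants of the objects of a spherical fusion category, and one would like to know how much of the category they remember. In this article fusion categories are over $\CC$ and are pseudo-unitary. They carry the canonical spherical structure, for which the dimension $d(V)$ of an object is its Frobenius-Perron dimension. For such a category $\cD$ and $k\geq1$, put
\begin{equation*}
s_k(\cD)=\sum_{V\in\Irr(\cD)}\nu_k(V),\qquad w_k(\cD)=\sum_{V\in\Irr(\cD)}d(V)\nu_k(V).
\end{equation*}
For sufficiently divisible $k$, the number $w_k(\cD)$ equals $\dim\cD=\sum_V d(V)^2$.
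\par
A Tambara-Yamagami category, or $\TY$-category, is a fusion category whose simple objects are a group $G$ of invertible objects and one more object $m$, with $m\otimes m=\bigoplus_{x\in G}x$. By \cite{TY}, the group $G$ is abelian, and the category $\TY(G,\chi,\tau)$ is specified by a non-degenerate symmetric bicharacter $\chi$ and a number $\tau=\pm\abs{G}^{-1/2}$. Shimizu \cite{S1} computed the indicators. From his formulae and the theory of Gauss sums, Basak and Johnson \cite{BJ} proved that two $\TY$-categories are equivalent if they have the same $s_k$ and the same $w_k$ for all $k$.
\par
Later work has treated other fusion rules. Tucker \cite{T} showed that indicators separate the near-group categories of multiplicity $\abs{G}-1$. Barter, Jones and Tucker \cite{BJT} exhibited a fusion ring whose categorifications are not separated by indicators. In these results the form of the fusion rules is known in advance for both of the categories compared. We strengthen the theorem of Basak and Johnson in two ways: the second category is arbitrary, and at most one term of the sequence $w_k$ is used.
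\begin{theorem}\label{t-main}
Let $\cC=\TY(G,\chi,\tau)$, and let $\cD$ be any pseudo-unitary fusion category such that
\begin{equation*}
\sum_{V\in\Irr(\cC)}\nu_k(V)=\sum_{V\in\Irr(\cD)}\nu_k(V)\quad\text{for all }k\geq1.
\end{equation*}
Assume that one of the following holds:
\begin{itemize}
\item[(a)] $\cD$ is a $\TY$-category;
\item[(b)] $\abs{G}$ is not a square;
\item[(c)] $\dim\cD=\dim\cC$.
\end{itemize}
Then $\cC\simeq\cD$ as spherical fusion categories.
\end{theorem}
One may hope that the conclusion holds without any of (a), (b), (c). It does not.
\begin{theorem}\label{t-sharp}
There are a $\TY$-category $\cC$ of dimension $2^{13}$ and an integral fusion category $\cD$ of dimension $2^{15}$ such that $s_k(\cC)=s_k(\cD)$ for all $k\geq1$.
\end{theorem}
The proof of theorem \ref{t-main} goes as follows. Let $n=\abs{G}$. The sequence $s_k$ tells us the parity of the rank of $\cD$, and that the dimensions of its simple objects add up to $n+\sqrt n$. If $n$ is not a square, a Galois argument shows that this already forces the $\TY$ fusion rules. If $n$ is a square and $\dim\cD=2n$, we study the orbits of the invertible objects and are left with three other possibilities. These are excluded by indicators of odd degree. Finally, an estimate shows that the sequence $s_k$ of a $\TY$-category determines its group, and at that point the theorem of \cite{BJ} applies.
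\par
Section \ref{s-ind} recalls the facts about indicators that we use. Section \ref{s-dim} contains the analysis of dimensions, and section \ref{s-main} completes the proof of theorem \ref{t-main}. Theorem \ref{t-sharp} is proved in section \ref{s-ex}.
\par
Section \ref{s-state} concerns the state-sum invariants $\abs{M}_{\cC}$ of closed oriented $3$-manifolds. Turaev and Vainerman \cite{TV} proved that these distinguish $\TY(G,\chi,\tau)$ from all other $\TY$-categories when $\abs{G}$ is odd, and conjectured the same when $\abs{G}$ is even. Basak and Johnson proved this when $\abs{G}$ is not a power of $2$. Both proofs use the lens spaces $L_{k,1}$, whose invariants are $w_k(\cC)/\dim\cC$, and an example in \cite{BJ} shows that these do not suffice for $2$-groups. Theorem \ref{t-state} proves the conjecture for all $G$, using circle bundles over the torus in place of the $L_{k,1}$.

\section{Indicators and their sums}\label{s-ind}
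Our general reference is \cite{EGNO}. We often write $XY$ for $X\otimes Y$. The \emph{rank} of $\cD$ is $\abs{\Irr(\cD)}$, and $\cD$ is \emph{integral} if all $d(V)$ are integers. Integral categories are pseudo-unitary.
\par
The number $\nu_k(V)$ is the trace of an operator on $\Hom(1,V^{\otimes k})$ whose $k$-th power is the identity \cite{NS1}. It may be computed in any fusion subcategory containing $V$, and $\nu_k(V\boxtimes V')=\nu_k(V)\nu_k(V')$. For simple $V$, we have $\nu_2(V)=\pm1$ if $V\simeq V^*$, and $\nu_2(V)=0$ otherwise. Hence $s_2(\cD)$ has the parity of the rank. By \cite{NS2}, theorem 4.1,
\begin{equation}\label{e-twist}
\nu_k(V)=\frac1{\dim\cD}\sum_{X\in\Irr(Z(\cD))}\theta_X^k\,d(X)\dim\Hom_{\cD}(V,X),
\end{equation}
where $\theta_X$ is the twist in the Drinfeld center, a root of unity. Thus $\nu_k$ is additive, $\abs{\nu_k(V)}\leq d(V)$, and $\nu_k(V)=d(V)$ for sufficiently divisible $k$. Also $w_k(\cD)=(\dim\cD)^{-1}\sum_X\theta_X^kd(X)^2$ is a Morita invariant; see \cite{S2}.
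\par
Let $\gamma\in\Gamma$ be a simple object of order $o$ in a pointed category $\op{Vec}_\Gamma^\omega$. Then $\nu_k(\gamma)=0$ unless $o\mid k$, and $\nu_{jo}(\gamma)=\zeta^j$. Here $\zeta$ is the image of $\omega|_{\langle\gamma\rangle}$ under an isomorphism of $H^3(\langle\gamma\rangle,\CC^*)$ with the group of $o$-th roots of unity; see \cite{NS2}, \cite{Sch2}. In particular,
\begin{equation}\label{e-pointed}
\nu_k(\gamma)=1\quad\text{if }o^2\mid k.
\end{equation}
\par
{\bf Notation.} Let $\cC=\TY(G,\chi,\tau)$, with $G$ written additively. Let $G[k]$ be the $k$-torsion subgroup, $g_j=\abs{G[2^j]}$, and $N_j$ the number of cyclic summands of order $2^j$ in a primary decomposition of $G$. Choose a quadratic form $q:G\to\QQ/\ZZ$ with $\chi(x,y)=e^{2\pi i(q(x)+q(y)-q(x+y))}$, and put $\Theta(q)=\abs{G}^{-1/2}\sum_xe^{2\pi iq(x)}$. Primes denote the same data for a second $\TY$-category $\cC'$.
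\begin{lemma}[\cite{S1}, \cite{BJ}]\label{l-TY}
(a) One has $\nu_{2k-1}(m)=0$, $\nu_{2k}(m)=\op{sign}(\tau)^k\Theta(q)^k\Theta(-kq)$, and
\begin{equation*}
s_k(\cC)=\abs{G[k]}+\nu_k(m),\qquad w_k(\cC)=\abs{G[k]}+\abs{G}^{1/2}\nu_k(m).
\end{equation*}
\par
(b) If $kq$ vanishes on $G[k]$, then $\nu_{2k}(m)$ is $\abs{G[k]}^{1/2}$ times an eighth root of unity. Otherwise $\nu_{2k}(m)=0$.
\par
(c) Let $j\geq1$. If $\nu_{2^{j+1}}(m)=0$, then $N_j>0$. If $N_j$ is odd, then $\nu_{2^{j+1}}(m)=0$. Moreover $\Theta(q)^4=(-1)^{\sum_jN_j}$.
\end{lemma}
\begin{proof}
Parts (a) and (b) are lemmas 4.1 and 4.2 of \cite{BJ}. By Wall's theorem (\cite{W}; \cite{BJ}, theorem 2.1), $(G,q)$ is an orthogonal sum of cyclic groups of prime power order and of groups $(\ZZ/2^i)^2$ on which $2^iq=0$. The form $2^jq$ vanishes on the $2^j$-torsion of such a summand unless the summand is cyclic of order $2^j$, in which case it does not. By lemma 3.2 of \cite{BJ}, $\Theta^4$ is $-1$ for the cyclic $2$-groups and $1$ for the other summands. This gives (c).
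\end{proof}
\begin{theorem}[\cite{BJ}, theorem 1.1]\label{t-BJ}
If $\cC$ and $\cC'$ are $\TY$-categories with $s_k(\cC)=s_k(\cC')$ and $w_k(\cC)=w_k(\cC')$ for all $k\geq1$, then $\cC\simeq\cC'$ as spherical fusion categories.
\end{theorem}

\section{Dimensions of the simple objects}\label{s-dim}
Suppose that a fusion category has $n$ invertible simple objects and exactly one other, of dimension $\sqrt n$. That object is self-dual and is fixed by all the invertible ones, so the category is a $\TY$-category. We use this remark several times.
\begin{lemma}\label{l-galois}
Let $n$ be a positive integer. Suppose that $\sum_{V\in\Irr(\cD)}d(V)=n+\sqrt n$ and that the rank of $\cD$ is congruent to $n+1$ modulo $2$. If $n$ is a square, then $\cD$ is integral. Otherwise $\cD$ is a $\TY$-category.
\end{lemma}
\begin{proof}
Every Galois conjugate of $d(V)$ has absolute value at most $d(V)$. So a Galois automorphism that fixes $\sum_Vd(V)$ fixes each term, and $d(V)\in\QQ(\sqrt n)$. This settles the case of a square.
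\par
Otherwise write $d(V)=a_V+b_V\sqrt n$ and $\bar d(V)=a_V-b_V\sqrt n$ with $a_V,b_V\in\QQ$. Then $a_V,b_V\geq0$, $2a_V\in\ZZ$, $\sum a_V=n$ and $\sum b_V=1$. The element $\rho=\sum d(V)V$ of the fusion algebra satisfies $X\rho=d(X)\rho$. Since $\bar d$ is a character different from $d$, we get $\bar d(\rho)=0$, that is, $\sum a_V^2=n\sum b_V^2$. Therefore
\begin{equation}\label{e-ab}
\sum_Va_V(a_V-1)=-n\sum_{V\neq V'}b_Vb_{V'}.
\end{equation}
Let $t$ be the number of $V$ with $a_V=1/2$. For these, the norm $1/4-nb_V^2$ is a nonzero integer, so $nb_V^2\geq5/4$. Equation \eqref{e-ab} gives $-t/4\leq-5t(t-1)/4$, so $t\leq1$. If $t=1$, then some other $a_V$ is not an integer, and hence is at least $3/2$. The left side of \eqref{e-ab} is then positive, which is absurd.
\par
So $t=0$ and both sides of \eqref{e-ab} vanish term by term. Thus all $a_V$ lie in $\{0,1\}$, one $b_V$ is $1$, and the others are $0$. Either there are $n$ invertible objects and one of dimension $\sqrt n$, or there are $n-1$ invertible objects and one of dimension $1+\sqrt n$. The parity of the rank excludes the latter.
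\end{proof}
For the rest of this section we assume that $r$ is a positive integer and that
\begin{equation}\label{e-hyp}
\begin{gathered}
\cD\text{ is integral and is not a $\TY$-category},\\
\sum_Vd(V)=r^2+r,\qquad\dim\cD=2r^2,\qquad\abs{\Irr(\cD)}\equiv r+1\bmod2.
\end{gathered}
\end{equation}
We use stabilizers of simple objects in the manner familiar from the study of categories with small simple objects; compare \cite{DNV}, \cite{NP}.
\par
{\bf Definition.} Let $H$ be the group of invertible objects of $\cD$. For simple $V$, let $L(V)=\{h\in H:hV\simeq V\}$. The invertible summands of $VV^*$ are the elements of $L(V)$, each occurring once. Call $V$ \emph{full} if $VV^*$ has no other summands. An \emph{orbit} is a set $VH$ of non-invertible simple objects, and its \emph{weight} is $d(V)^2/\abs{L(V^*)}$.
\par
An orbit of weight $c$ contributes $c\abs{H}$ to $\dim\cD$. The weight is a positive integer (see \cite{DNV}): the invertible summands of the algebra $V^*V$ form a subalgebra, and the weight is the dimension of $V^*V$ in the category of bimodules over it. We have $L(Vh)=L(V)$, $L(hV)=hL(V)h^{-1}$ and
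\begin{equation}\label{e-end}
\dim\End(X^*Y)=\dim\Hom(XX^*,YY^*).
\end{equation}
The objects $VV^*$ generate the trivial component $\cD_{\ad}$ of the universal grading. If $\cD_{\ad}$ is pointed, its invertible objects act transitively, from either side, on the simple objects of each component.
\begin{lemma}\label{l-types}
Under \eqref{e-hyp}, one of the following holds.
\begin{itemize}
\item[(i)] All simple objects have dimension at most $2$, $\abs{H}=2r$, $r>2$ and $4\nmid r$.
\item[(ii)] $r=9$ and $\abs{H}=54$.
\item[(iii)] The dimensions of the simple objects are $1,2,4$, $\abs{H}=4r$, $r\equiv4\bmod8$ and $r\geq12$. The objects of dimension $4$ form one orbit. All simple objects are full, and $L(W)\subseteq L(V)$ for all simple $W,V$ with $d(V)=4$.
\end{itemize}
\end{lemma}
\begin{proof}
Let the orbits have weights $c_i$ and consist of objects of dimension $d_i$. The equation $\sum_V(d(V)^2/2-d(V))=-r$ reads
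\begin{equation}\label{e-orbits}
\sum_ic_i\Bigl(\frac12-\frac1{d_i}\Bigr)=\frac12-\frac r{\abs{H}}<\frac12.
\end{equation}
If all $d_i$ equal $2$, then $\abs{H}=2r$ and the rank is $2r+r(r-1)/2$. Its parity shows that $4\nmid r$. For $r\leq2$ we would have a $\TY$-category. This gives (i).
\par
Otherwise, call an orbit or its objects \emph{large} if $d_i\geq3$. By \eqref{e-orbits} the large orbits have total weight at most $2$. One of weight $2$ would have $d_i=3$, but then its weight would divide $9$. So the large orbits have weight $1$, and all large objects are full. There is either one large orbit, or there are two, with dimensions $(3,3)$, $(3,4)$ or $(3,5)$.
\par
Suppose $d(V)=3$ for some simple $V$. Then all dimensions are at most $5$. If $Y$ were simple of dimension $2$, $4$ or $5$, then $L(V)$ and $L(Y)$ would have coprime orders. By \eqref{e-end}, $V^*Y$ would be simple of dimension at least $6$. So all $d_i$ are $3$. With one orbit, $\abs{H}=3r$ and $2\abs{H}=2r^2$, which gives a $\TY$-category. With two orbits, $\abs{H}=6r$ and $3\abs{H}=2r^2$, which gives (ii).
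\par
There remains the case of one large orbit $VH$, with $d=d(V)\geq4$. If it is the only orbit, then $\abs{H}=r^2$ and $d=r$, so $\cD$ is a $\TY$-category. Hence simple objects of dimension $2$ exist; let $W$ be any of them. By duality the large objects also form the set $HV$. Since $V$ is full, $\Hom(W^*V,hV)=\Hom(W^*,hVV^*)=0$ for $h\in H$. Also $W^*V$ has no invertible summand. So it is a sum of $d$ simple objects of dimension $2$, and \eqref{e-end} gives
\begin{equation*}
d\leq\dim\End(W^*V)=\abs{L(W)\cap L(V)}\leq4.
\end{equation*}
Thus $d=4$, $W$ is full and $L(W)\subseteq L(V)$. Equation \eqref{e-orbits} gives $\abs{H}=4r$. There are $r/4$ objects of dimension $4$, and each of the other orbits has $r$ elements. The parity of the rank shows that $r/4$ is odd. The number of orbits of dimension $2$ is $r/2-2>0$, so $r\geq12$.
\end{proof}
\begin{lemma}\label{l-two}
In case (i), one of the following holds.
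\par
(a) $H$ has a central involution and $\cD$ is Morita equivalent to a pointed category.
\par
(b) $r=6$, $\cD_{\ad}$ is a $\TY$-category with a group $P$ of order $4$, and $H=P\times\ZZ/3$.
\end{lemma}
\begin{proof}
In this proof $W,W_1,W_2$ denote simple objects of dimension $2$. If $W$ is not full, then $WW^*=1\oplus g\oplus X$, with $g$ an involution and $X$ simple and self-dual. We call $g$ the involution of $W$. Since $\dim\End(WW^*)=\dim\End(W^*W)$, the dual of a full object is full. So the orbit of $W$ has weight $1$ if $W$ is full, and weight $2$ otherwise. The weights add up to $r-1$. We need three observations.
\par
(1) The objects $W_1W_1^*$ and $W_2W_2^*$ have a common simple summand other than $1$. This follows from \eqref{e-end}, because $W_1^*W_2$ is not simple.
\par
(2) If $W_1W_1^*\simeq W_2W_2^*\simeq1\oplus g\oplus X$, then $W_1H=W_2H$. Indeed, $\End(W_1^*W_2)$ has dimension $3$, so $W_1^*W_2$ has an invertible summand.
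\par
(3) For a subgroup $P$ of order $4$, at most two orbits $WH$ have $L(W)=P$. Indeed, the algebra $WW^*$ is then a twisted group algebra of $P$, and there are at most $\abs{H^2(P,\CC^*)}\leq2$ of these. It is the internal End of $W$ in the left $\cD$-module category $\cD$. Two objects with isomorphic internal End algebras differ by a module autoequivalence, that is, by right multiplication with an element of $H$.
\par
{\bf Case 1:} Every $W$ is full. Then $\cD_{\ad}$ is pointed, with group $H_0$ say. Since $8\nmid\abs{H}$, each $L(W)$ is a Sylow subgroup of $H_0$. It is normal because $H_0W=WH_0$. So all $L(W)$ coincide, and (3) gives $r\leq3$. This contradicts $r>2$ and $4\mid2r$.
\par
{\bf Case 2:} Two objects $W_1,W_2$ that are not full have different involutions $g_1,g_2$. By (1), $W_iW_i^*=1\oplus g_i\oplus X$ with the same $X$. Both $g_i$ fix $X$, so $P=L(X)=\{1,g_1,g_2,g_1g_2\}$. By (1) again, every full $W$ has $L(W)=P$, and every other $W$ has $WW^*=1\oplus g\oplus X$ with $g\in P$. So $\cD_{\ad}$ is a $\TY$-category with simple objects $P\cup\{X\}$.
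\par
By (2) and (3), $r-1=a+2b$, where $a\in\{1,2\}$ counts the full orbits and $b\in\{2,3\}$ counts the involutions that occur. Since $r\equiv2\bmod4$, we get $r=6$ and $b=2$. Conjugation by an element of order $3$ in $H$ permutes $\{g_1,g_2\}$, so it fixes both. This gives (b).
\par
{\bf Case 3:} Some $W$ is not full, and all such objects have the same involution $g$. Then $g$ is central in $H$. By (1) and duality, $gW\simeq W\simeq Wg$ for all $W$. Let $A=1\oplus g$. This is an algebra, being the invertible part of some $WW^*$.
\par
Every simple right $A$-module has dimension $2$: the free module $hA$ is simple for $h\in H$, and each $WA$ splits into two modules with underlying object $W$. Let $M$ be a simple module. Its internal End has dimension $d(M)^2/d(A)=2$, so it is $1\oplus g'$ for some $g'\in H$. Choose $W$ with $W^*W=1\oplus g\oplus X$. If $g'\neq g$, then $\End_A(WM)=\Hom(W^*W,1\oplus g')$ is one-dimensional, and $WM$ is a simple module of dimension $4$. Hence $g'=g$.
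\par
As $H^2(\ZZ/2,\CC^*)=0$, the internal End of $M$ is isomorphic to the algebra $A$. So $M$ underlies an invertible $A$-bimodule. The bimodule $A\otimes A$ has dimension $2$ in the fusion category ${}_A\cD_A$ and contains the unit, so it is a sum of two invertible objects. Every simple bimodule is a summand of some $A\otimes M=(A\otimes A)\otimes_AM$. Hence ${}_A\cD_A$ is pointed, which gives (a).
\end{proof}
\begin{lemma}\label{l-four}
In case (iii), $r=12$, $\cD_{\ad}$ is pointed with a group $P$ of order $16$, and $H=P\times\ZZ/3$. If $V$ is simple of dimension $4$ and $k$ is odd, then $\nu_k(V)=0$.
\end{lemma}
\begin{proof}
The number $r/4$ of simple objects of dimension $4$ is odd, so one of them, $V$, is self-dual. It generates a $\TY$-category, so $P=L(V)$ is abelian of order $16$. By (iii), $\cD_{\ad}$ is pointed with group $P$. A product of two objects of $VH=HV$ is a sum of invertible objects. This proves the last assertion.
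\par
Let $W,W'$ be simple of dimension $2$. By \eqref{e-end}, $L(W)\cap L(W')=1$ if and only if $W^*W'\in VH$, that is, if and only if $W'$ occurs in $WVh$ for some $h\in H$. The summands of $WV$ lie in one component of the universal grading, hence in one orbit. So for each $W$ there is exactly one orbit $W'H$ with $L(W)\cap L(W')=1$. It follows that the $r/2-2$ orbits of dimension $2$ give distinct subgroups of order $4$ in $P$. These subgroups fall into complementary pairs, and subgroups from different pairs intersect nontrivially.
\par
There are at least two pairs, since $r\geq12$. Let $P=L\times L'$ be one. Every other subgroup in the family is generated by an involution in $L$ and an involution in $L'$. So a second pair is $\langle a,a'\rangle$, $\langle b,b'\rangle$, with $a\neq b$ in $L$ and $a'\neq b'$ in $L'$. Any further subgroup must meet both of these, so it is $\langle a,b'\rangle$ or $\langle b,a'\rangle$. Thus $r/2-2\leq6$. This forces $r=12$, with exactly two pairs.
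\par
An element of order $3$ in $H$ permutes the two pairs by conjugation, so it normalizes all four subgroups. It therefore fixes $a,b,a',b'$, which generate $P$.
\end{proof}

\section{Tambara-Yamagami categories are determined by one indicator sum and the dimension}\label{s-main}
Two more lemmas are needed for theorem \ref{t-main}. The first recovers the group. The second deals with the cases $r=6$ and $r=12$ above.
\begin{lemma}\label{l-group}
If $\cC$ and $\cC'$ are $\TY$-categories with $s_k(\cC)=s_k(\cC')$ for all $k$, then $G\simeq G'$.
\end{lemma}
\begin{proof}
Sufficiently divisible $k$ give $\abs{G}=\abs{G'}$. Odd $k$ give $\abs{G[k]}=\abs{G'[k]}$, so the odd parts of the two groups are isomorphic. Let $a$ be their order.
\par
Suppose $G\not\simeq G'$. Take the least $j\geq0$ with $g_{j+1}\neq g'_{j+1}$, say $g_{j+1}>g'_{j+1}$. Then $G'[2^j]$ is not the whole $2$-part of $G'$, so $g'_{j+1}\geq2g'_j=2g_j$. For $k=2^{j+1}a$, lemma \ref{l-TY} gives
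\begin{equation*}
2ag_j\leq ag'_{j+1}\leq a(g_{j+1}-g'_{j+1})=\nu_k(m')-\nu_k(m)\leq2\sqrt{ag_j}.
\end{equation*}
Hence $a=g_j=1$, $j=0$, $g'_1=2$ and $g_1=4$. So $G'$ is a cyclic $2$-group of order at least $4$. By lemma \ref{l-TY}(b),(c), $\nu_4(m)/2$ is an algebraic integer, while $\nu_4(m')$ is $\sqrt2$ times a root of unity, so that $\nu_4(m')/2$ is not. But $\nu_4(m')-\nu_4(m)=g_2-g'_2$ is an even integer, a contradiction.
\end{proof}
\begin{lemma}\label{l-fifteen}
Let $\cD$ be integral. Suppose that $\cD_{\ad}$ is pointed or a $\TY$-category, that $\dim\cD_{\ad}$ is a power of $2$, and that $\dim\cD/\dim\cD_{\ad}\in\{9,18\}$. Suppose that an invertible object $h$ of order $3$ commutes with the invertible objects of $\cD_{\ad}$. Then $w_{81}(\cD)\neq15$.
\end{lemma}
\begin{proof}
The classes of tensor autoequivalences of $\cD_{\ad}$ that fix all simple objects form a $2$-group. If $\cD_{\ad}$ is pointed with group $P$, this group is $H^2(P,\CC^*)$. For a $\TY$-category it is trivial. Indeed, the tensor structure consists of scalars $J_{a,b},J_{a,m},J_{m,a},J_{m,m}^a$, and we can normalize $J_{a,m}=1$. Compatibility with the associators of $(a,b,m)$, $(m,a,m)$ and $(a,m,m)$ then says that $J_{a,b}=J_{m,a}=1$ and that $J_{m,m}^a$ is constant. Rescaling at $m$ removes the constant.
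\par
Conjugation by $h$ is such an autoequivalence, of order dividing $3$, so it is trivial. Hence $h\cD_{\ad}$ is the trivial $\cD_{\ad}$-bimodule category.
\par
The universal grading group has a normal Sylow subgroup $K$ of order $9$. Let $\cE$ be the corresponding subcategory. Objects of degree outside $K$ have $\nu_{81}=0$, so $w_{81}(\cD)=w_{81}(\cE)$.
\par
We now use theorem 1.3 of \cite{ENO}. Let $\pi$ be the group of invertible objects of $Z(\cD_{\ad})$. The $K$-extensions of $\cD_{\ad}$ are classified by a homomorphism $c:K\to\op{BrPic}(\cD_{\ad})$, an element of an $H^2(K,\pi)$-torsor, and an element of an $H^3(K,\CC^*)$-torsor. These data are subject to obstructions in $H^3(K,\pi)$ and $H^4(K,\CC^*)$. The group $H^3(K,\CC^*)$ acts by rescaling the associator.
\par
For $\cE$, we have seen that $c$ factors through $\bar K=K/\langle\deg h\rangle\simeq\ZZ/3$. Since $\pi$ is a $2$-group and $H^4(\bar K,\CC^*)=0$, the induced homomorphism comes from a $\bar K$-extension $\bar\cE$. Since $H^2(K,\pi)=0$, there is a $3$-cocycle $\alpha$ such that
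\begin{equation*}
\cE\simeq\bigoplus_{x\in K}\bar\cE_{\bar x}\boxtimes x\ \subseteq\ \bar\cE\boxtimes\op{Vec}_K^\alpha.
\end{equation*}
So $\bar\cE$ is integral, and $w_{81}(\cE)=3w_{81}(\bar\cE)$ by \eqref{e-pointed}.
\par
Let $R=\bigoplus_Vd(V)V$ be the regular object of $\bar\cE$, and let $\zeta=e^{2\pi i/81}$. Then $w_{81}(\bar\cE)=\nu_{81}(R)$ is a sum of $\dim\Hom(1,R^{\otimes81})=(\dim\bar\cE)^{80}$ powers of $\zeta$. This number of terms is divisible by $3$, so $w_{81}(\bar\cE)\in(1-\zeta)\ZZ[\zeta]$. That ideal does not contain $5$.
\end{proof}
\begin{proof}[Proof of theorem \ref{t-main}]
In case (a), lemmas \ref{l-group} and \ref{l-TY}(a) show that the two categories have the same $\abs{G[k]}$ and $\nu_k(m)$, hence the same $w_k$. So theorem \ref{t-BJ} applies. It remains to show that each of (b) and (c) implies (a).
\par
Let $n=\abs{G}$. Comparing $s_k$ for $k=2$ and for sufficiently divisible $k$ gives the hypotheses of lemma \ref{l-galois}. This settles (b). So let $n=r^2$ and $\dim\cD=2r^2$, and suppose that $\cD$ is not a $\TY$-category. Then \eqref{e-hyp} holds. Let $r_0$ be the odd part of $r$, and put $k=r_0^4$. Then $s_k(\cD)=\abs{G[k]}=r_0^2$. Let $u$ be the number of elements of odd order in $H$. Since $\abs{H}$ divides $2r^2$, equation \eqref{e-pointed} gives $\sum_{h\in H}\nu_k(h)=u$.
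\par
In case (ii) of lemma \ref{l-types}, $u=27$ and the dimensions of the non-invertible simple objects add up to $36$. Thus $81=s_k(\cD)\leq27+36$, which is false.
\par
In cases (i) and (iii), only simple objects of dimension $1$ or $2$ can have $\nu_k\neq0$, by lemma \ref{l-four}. Hence
\begin{equation}\label{e-w}
w_k(\cD)=2s_k(\cD)-u=2r_0^2-u.
\end{equation}
Suppose that we are in case (a) of lemma \ref{l-two}, with $\cD$ Morita equivalent to $\op{Vec}_\Gamma^\omega$. Then $\abs{\Gamma}=2r^2$, and $w_k(\cD)$ is the number of solutions of $\gamma^{r_0^2}=1$ in $\Gamma$. By Frobenius' theorem this number is divisible by $r_0^2$, so $r_0^2\mid u$. Multiplication by the central involution shows that $0<u\leq\abs{H}/2\leq2r_0$. As $r_0\geq3$, this is a contradiction.
\par
We are left with lemma \ref{l-two}(b) and lemma \ref{l-four}. In both, $r_0=u=3$, so \eqref{e-w} gives $w_{81}(\cD)=15$. This contradicts lemma \ref{l-fifteen}.
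\end{proof}

\section{The dimension cannot be omitted}\label{s-ex}
We construct two $\ZZ/2$-graded integral fusion categories $\cB=\cB_0\oplus\cB_1$ and $\cB'=\cB'_0\oplus\cB'_1$. Each odd component has a single simple object, called $V$ and $V'$ respectively. Their indicators will be those of table \ref{table}.
\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
&$k$ odd&$k\equiv2\bmod4$&$k\equiv4\bmod8$&$8\mid k$\\\hline
$s_k(\cB_0)$&1&16&36&36\\
$\nu_k(V)$&0&1&4&8\\\hline
$s_k(\cB'_0)$&1&64&112&112\\
$\nu_k(V')$&0&1&16&16\\\hline
\end{tabular}
\medskip
\caption{Indicators of $\cB$ and $\cB'$.}\label{table}
\end{table}
\begin{lemma}\label{l-B}
There is a category $\cB$ of dimension $128$ with the values in table \ref{table}.
\end{lemma}
\begin{proof}
Let $\FF_8=\FF_2(\alpha)$ with $\alpha^3=\alpha+1$. The elements of trace zero are $0,\alpha,\alpha^2,\alpha^4$. Fix independent linear forms $\ell,\ell':\FF_8\to\FF_2$. Let $E=\FF_8\oplus\FF_8$ and $K=\FF_8\oplus0$. Let $\Gamma=E\rtimes\langle\sigma\rangle$, where $\sigma$ is the involution exchanging the coordinates. For $e_i=(x_i,y_i)\in E$, put
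\begin{equation*}
t(e_1,e_2,e_3)=\Tr(\alpha x_1x_2^2y_3^4)+\ell(x_1)\ell(x_2)\ell'(y_3).
\end{equation*}
This is trilinear over $\FF_2$, so $\omega_0=(-1)^t$ is a $3$-cocycle on $E$. For $e=(x,y)$, write
\begin{equation*}
f(x,y)=t(e,e,e)=\Tr(\alpha x^3y^4)+\ell(x)\ell'(y).
\end{equation*}
Let $\omega$ represent the corestriction of $\omega_0$ to $\Gamma$. By the double coset formula we may take $\omega|_E=\omega_0\cdot\sigma^*\omega_0$. This is identically $1$ on $K$, so $A=\CC[K]$ is an algebra in $\op{Vec}_\Gamma^\omega$. Let $\cB$ be its category of bimodules, graded by $\Gamma/E$.
\par
{\bf Simple objects.} By \cite{O}, the simple objects supported on a double coset of $K$ correspond to the irreducible projective representations of its stabilizer. For the double coset $K+(0,y)$ the stabilizer is $K$. The $2$-cocycle is $\omega_0(\,\cdot\,,\cdot\,,(0,y))$, with alternating form $\Tr(\alpha y^4(x_1x_2^2+x_1^2x_2))$. For $y=0$ we get eight invertible objects. For $y\neq0$ the form is nonzero, as one sees by taking $x_2=\alpha x_1$, and we get two objects of dimension $2$. The remaining double coset $\sigma E$ has trivial stabilizer. It gives the single object $V=A\sigma A$, of dimension $8$.
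\par
{\bf Indicators.} We follow the method of \cite{Sch2}. The functor $X\mapsto X\otimes A$ identifies the centers of $\op{Vec}_\Gamma^\omega$ and $\cB$ \cite{Sch1}, and $\Hom_{\cB}(A\gamma A,XA)=\Hom(\gamma A,X)$ for $\gamma\in\Gamma$. So \eqref{e-twist} gives
\begin{equation}\label{e-coset}
\nu_k(A\gamma A)=\sum_{\delta\in\gamma K}\nu_k(\delta),
\end{equation}
where the right side is computed in $\op{Vec}_\Gamma^\omega$.
\par
Let $\delta=\sigma\cdot(x,0)$, so that $\delta^2=(x,x)$. The restriction of $\omega$ to $\langle\delta\rangle$ is the corestriction of $\omega_0|_{\langle\delta^2\rangle}$. For $x=0$ it is trivial. For $x\neq0$, note that the corestriction $H^3(\ZZ/2,\CC^*)\to H^3(\ZZ/4,\CC^*)$ is injective, because restriction is onto and $\op{cor}\circ\op{res}=2$. Hence
\begin{equation*}
\nu_4(\delta)=(-1)^{f(x,x)}=(-1)^{\ell(x)\ell'(x)}.
\end{equation*}
Now \eqref{e-coset} gives the second row of the table.
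\par
For $\gamma=(0,y)$, the bimodule $A\gamma A$ contains each simple $X$ supported on $K+(0,y)$ with multiplicity $d(X)$. So \eqref{e-coset} gives
\begin{equation*}
s_k(\cB_0)=\sum_{e\in K}\nu_k(e)+\frac12\sum_{e\in E\setminus K}\nu_k(e).
\end{equation*}
This is $1$ for odd $k$ and $36$ for $4\mid k$. For $k\equiv2\bmod4$ it is $8+\Sigma/2$, where
\begin{equation*}
\Sigma=\sum_{y\neq0}\sum_x(-1)^{f(x,y)+f(y,x)}.
\end{equation*}
The terms with $x\in\{0,y\}$ contribute $14$. In the others, $(x,y)$ is an ordered basis of one of the seven planes of $\FF_8$. With $z=x/y$ the exponent is
\begin{equation*}
\Tr(\alpha(z^3+z^4))+\bigl(\ell(x)\ell'(y)+\ell(y)\ell'(x)\bigr).
\end{equation*}
Every plane is a multiple of $\{0,\alpha,\alpha^2,\alpha^4\}$, so its six ordered bases have $z=\alpha^{\pm1},\alpha^{\pm2},\alpha^{\pm3}$. The trace is then $1,1,0$ respectively. The second summand is a nonzero alternating form, so it is $0$ on the bases of three planes and $1$ on the bases of the other four. Hence $\Sigma=14+(-2)(3-4)=16$, and $s_k(\cB_0)=16$.
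\end{proof}
\begin{lemma}\label{l-Bprime}
There is a group $P$ of order $512$ such that $\cB'=\op{Rep}(P)$ has the values in table \ref{table}.
\end{lemma}
\begin{proof}
Let $T_y$ be translation by $y$ on the space of complex functions of $v\in\FF_2^3$. Put $J_1=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ and $J_2=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$. Let $P$ be the group of real $16\times16$ matrices
\begin{equation*}
\pm(-1)^{\lambda(v)+v_1(av_2+bv_3)}T_y\otimes J_1^aJ_2^b,
\end{equation*}
where $\lambda$ is a linear form, $y\in\FF_2^3$ and $a,b\in\FF_2$. The square of each element is diagonal with entries $\pm1$, so $P$ has exponent $4$. Thus $\nu_k$ equals $\nu_1$ for odd $k$, $\nu_2$ for $k\equiv2\bmod4$, and the dimension for $4\mid k$.
\par
These matrices span the full matrix algebra, so they define a real irreducible representation $V'$. As $16^2=\abs{P}/2$, it is the only one on which $-1$ acts nontrivially. We grade $\cB'$ by the action of $-1$.
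\par
We have $P/\{\pm1\}=N\rtimes Q$, with $N=\{(y,\lambda)\}$ and $Q=\{(a,b)\}$ elementary abelian. All irreducible representations of this group are induced from $\pm1$-valued characters, so they have $\nu_2=1$. The commutator form identifies $N$ with its dual, compatibly with $Q$. A nonzero $(a,b)$ fixes $(y,\lambda)$ exactly when $y_1=ay_2+by_3=0$. So $Q$ has $8$ fixed points, $12$ orbits of size $2$ and $8$ orbits of size $4$. These give $32$, $24$ and $8$ irreducible representations of degrees $1$, $2$ and $4$. There are $64$ in all, and their degrees add up to $112$.
\end{proof}
\begin{proof}[Proof of theorem \ref{t-sharp}]
Let $\cD=(\cB_0\boxtimes\cB'_0)\oplus(\cB_1\boxtimes\cB'_1)$, a fusion subcategory of $\cB\boxtimes\cB'$ of dimension $2^{15}$. Then $s_k(\cD)=s_k(\cB_0)s_k(\cB'_0)+\nu_k(V)\nu_k(V')$. In the four columns of table \ref{table} this is
\begin{equation*}
1,\qquad1024+1,\qquad4032+64=4096,\qquad4032+128=4160.
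\end{equation*}
Let $\cC$ be the $\TY$-category with $G=(\ZZ/2)^8\oplus(\ZZ/4)^2$, $\tau>0$ and
\begin{equation*}
q(x_1,\dots,x_8,y_1,y_2)=(x_1^2+\dots+x_8^2+y_1y_2)/4.
\end{equation*}
Then $\Theta(q)=1$ and $\Theta(-kq)=\gcd(k,4)(1+i^{-k})^8/16$. By lemma \ref{l-TY}(a), the values of $\nu_k(m)$ in the four columns are $0,1,0,64$. Those of $\abs{G[k]}$ are $1,1024,4096,4096$. So $s_k(\cC)=s_k(\cD)$ for all $k$.
\end{proof}

\section{All Tambara-Yamagami categories are distinguished by the state-sum invariants}\label{s-state}
For $k\geq1$, let $M_k$ be the mapping torus of $\bigl(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\bigr)$ acting on the $2$-torus. It is a circle bundle over the torus with Euler number $\pm k$. The state-sum theory of $\cC$ is the Reshetikhin-Turaev theory of $Z(\cC)$, which has no anomaly \cite{TVi}. The invariant of a mapping torus is the trace of its monodromy. So, for a suitable orientation of $M_k$,
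\begin{equation*}
\abs{M_k}_{\cC}=\sum_{X\in\Irr(Z(\cC))}\theta_X^k.
\end{equation*}
\begin{lemma}\label{l-nil}
Let $\cC=\TY(G,\chi,\tau)$, $n=\abs{G}$ and $\gamma_k=\sum_{x\in G}\chi(x,x)^k$. Then
\begin{equation*}
2\abs{M_k}_{\cC}=n\abs{G[k]}+3\gamma_k+4\sqrt n\,\nu_k(m),\qquad\gamma_k=\sqrt n\,\Theta(q)^{-2k}\nu_{4k}(m).
\end{equation*}
\end{lemma}
\begin{proof}
The simple objects of $Z(\cC)$ are listed in \cite{GNN} and in section 3.2 of \cite{S1}. For each $x\in G$ there are two lying over $x$, with twist $\chi(x,x)$. They contribute $2\gamma_k$ to $\abs{M_k}_{\cC}$. For each unordered pair $x\neq y$ there is one lying over $x\oplus y$, with twist $\chi(x,y)$. These contribute $(n\abs{G[k]}-\gamma_k)/2$. The rest lie over $m$ and contribute $2\sqrt n\,\nu_k(m)$ by \eqref{e-twist}. The second formula follows from $\gamma_k=\sqrt n\,\Theta(-2kq)$ and lemma \ref{l-TY}(a).
\end{proof}
\begin{theorem}\label{t-state}
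Let $\cC$ and $\cC'$ be $\TY$-categories with $\abs{M_k}_{\cC}=\abs{M_k}_{\cC'}$ for all $k\geq1$. Then $\cC\simeq\cC'$. Equivalently, the multiset of twists of the Drinfeld center is a complete invariant of $\TY$-categories.
\end{theorem}
\begin{proof}
For sufficiently divisible $k$, the invariant is $n(n+7)/2$. So $\abs{G}=\abs{G'}=n$. Put $\Delta_k=\nu_k(m')-\nu_k(m)$; this sequence is bounded. By lemma \ref{l-nil},
\begin{equation}\label{e-diff}
n(\abs{G[k]}-\abs{G'[k]})=3(\gamma'_k-\gamma_k)+4\sqrt n\,\Delta_k.
\end{equation}
\par
{\bf The odd part.} Let $a$ be the odd part of $n$, and let $k$ be a power of an odd prime. Suppose that $x=\abs{G[k]}$ exceeds $x'=\abs{G'[k]}$. Then $x'\geq3$ and $a\geq x\geq3x'$. We have $\Delta_k=0$ and $\abs{\gamma_k}\leq\sqrt{n\abs{G[2k]}}\leq n\sqrt{x/a}$, and likewise for $\gamma'_k$. So \eqref{e-diff} gives $\sqrt a(\sqrt x-\sqrt{x'})\leq3$. But the left side is at least $3(3-\sqrt3)>3$. Hence the odd parts of $G$ and $G'$ are isomorphic.
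\par
{\bf The $2$-part.} Suppose $G\not\simeq G'$. Take the largest $j\geq1$ with $g_j\neq g'_j$, say $g_j>g'_j$. If $2^{j+1}\mid k$, then $\Theta(q)^{2k}=\Theta(q')^{2k}=1$, and \eqref{e-diff} reads $3\Delta_{4k}+4\Delta_k=0$. Iterating this and using boundedness, we get
\begin{equation}\label{e-zero}
\Delta_k=0\quad\text{whenever }2^{j+1}\mid k.
\end{equation}
Since $g_j\neq g'_j$, lemma \ref{l-TY}(b) now forces $\nu_{2^{j+1}}(m')=0$, so $N'_j>0$. Also $N'_i>0$ for some $i>j$, because $G'[2^j]$ is not the whole $2$-part. Therefore $g_j\geq2g'_j\geq2\cdot4^j$.
\par
We claim that $\gamma_{2^j}=\gamma'_{2^j}$. For $j\geq2$ this follows from \eqref{e-zero} and lemma \ref{l-nil}. Let $j=1$, so that $\Delta_8=0$. We have $2^{N_2}=g_2^2/(g_1g_3)$ and $g_1=2^{\sum N_i}$. Hence $N'_2-N_2=\sum N_i-\sum N'_i$. If this number is even, then $\Theta(q)^4=\Theta(q')^4$ by lemma \ref{l-TY}(c). If it is odd, then one of $\nu_8(m)$, $\nu_8(m')$ vanishes, and hence both do. The claim follows in either case.
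\par
Taking $k=2^j$ in \eqref{e-diff}, we get
\begin{equation*}
\tfrac12g_j^{3/2}\leq\sqrt n\,(g_j-g'_j)=4\abs{\Delta_{2^j}}.
\end{equation*}
For $j=1$ the right side is at most $8$, while $g_1\geq8$. For $j\geq2$ it is at most $8g_j^{1/2}$, while $g_j\geq32$. Both are impossible, so $G\simeq G'$.
\par
{\bf The bicharacter and the sign.} Now $\Theta(q)^4=\Theta(q')^4$, and \eqref{e-diff} gives $3\abs{\Delta_{4k}}=4\abs{\Delta_k}$ for all even $k$. By boundedness $\Delta_k=0$ for these $k$, and it is also zero for odd $k$. So $\cC$ and $\cC'$ have the same $s_k$ and $w_k$, and theorem \ref{t-BJ} completes the proof.
\end{proof}

\begin{thebibliography}{EGNO}
\bibitem[BJT]{BJT} D. Barter, C. Jones, H. Tucker, \emph{Eigenvalues of rotations and braids in spherical fusion categories}, arXiv:1611.00071.
\bibitem[BJ]{BJ} T. Basak, R. Johnson, \emph{Indicators of Tambara-Yamagami categories and Gauss sums}, Algebra Number Theory 9 (2015), 1793--1823; arXiv:1405.7950.
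\bibitem[DNV]{DNV} J. Dong, S. Natale, L. Vendramin, \emph{Frobenius property for fusion categories of small integral dimension}, arXiv:1209.1726.
\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.
\bibitem[ENO]{ENO} P. Etingof, D. Nikshych, V. Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. 1 (2010), 209--273.
\bibitem[GNN]{GNN} S. Gelaki, D. Naidu, D. Nikshych, \emph{Centers of graded fusion categories}, Algebra Number Theory 3 (2009), 959--990.
\bibitem[NP]{NP} S. Natale, J. Plavnik, \emph{On fusion categories with few irreducible degrees}, arXiv:1103.2340.
\bibitem[NS1]{NS1} S.-H. Ng, P. Schauenburg, \emph{Higher Frobenius-Schur indicators for pivotal categories}, Contemp. Math. 441 (2007), 63--90.
\bibitem[NS2]{NS2} S.-H. Ng, P. Schauenburg, \emph{Frobenius-Schur indicators and exponents of spherical categories}, Adv. Math. 211 (2007), 34--71.
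\bibitem[O]{O} V. Ostrik, \emph{Module categories over the Drinfeld double of a finite group}, Int. Math. Res. Not. 2003, no. 27, 1507--1520.
\bibitem[Sch1]{Sch1} P. Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Algebra 158 (2001), 325--346.
\bibitem[Sch2]{Sch2} P. Schauenburg, \emph{A higher Frobenius-Schur indicator formula for group-theoretical fusion categories}, arXiv:1502.02906.
\bibitem[S1]{S1} K. Shimizu, \emph{Frobenius-Schur indicators in Tambara-Yamagami categories}, arXiv:1005.4500.
\bibitem[S2]{S2} K. Shimizu, \emph{Some computations of Frobenius-Schur indicators of the regular representations of Hopf algebras}, arXiv:1002.4086.
\bibitem[TY]{TY} D. Tambara, S. Yamagami, \emph{Tensor categories with fusion rules of self-duality for finite abelian groups}, J. Algebra 209 (1998), 692--707.
\bibitem[T]{T} H. Tucker, \emph{Frobenius-Schur indicators for near-group and Haagerup-Izumi fusion categories}, arXiv:1510.05696.
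\bibitem[TV]{TV} V. Turaev, L. Vainerman, \emph{The Tambara-Yamagami categories and 3-manifold invariants}, Enseign. Math. 58 (2012), 131--146.
\bibitem[TVi]{TVi} V. Turaev, A. Virelizier, \emph{On two approaches to 3-dimensional TQFTs}, arXiv:1006.3501.
\bibitem[W]{W} C. T. C. Wall, \emph{Quadratic forms on finite groups, and related topics}, Topology 2 (1963), 281--298.
\end{thebibliography}
\end{document}
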